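\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\odd}{\mathrm{odd}}
\numberwithin{equation}{section}

\begin{document}

\title[Complemented subspaces of WCG Banach lattices]{Complemented subspaces of weakly compactly generated Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weakly compactly generated (WCG) Banach space which is $1$-complemented in a Banach lattice but is not isomorphic to a complemented subspace of any WCG Banach lattice. We also construct a $1$-complemented subspace of a separable Banach lattice which is not isomorphic to any Banach lattice. In addition, we characterize the complemented subspaces of the Banach lattices generated, as lattices, by a weakly compact set, and we show that for $1<p<2$ the weak $L_p$ space over $\{-1,1\}^{\mathfrak c}$ is generated in this way. This answers questions of Avil\'es, Guirao, Lajara, Rodr\'iguez and Tradacete.
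\end{abstract}

\maketitle

\section{The general problem}

This paper asks whether a weakly compactly generated (WCG) Banach space can be given a lattice structure, or a complemented position in a Banach lattice, without leaving the class of WCG spaces. The starting point is a question of J.~Diestel, studied by Avil\'es, Guirao, Lajara, Rodr\'iguez and Tradacete in~\cite{AGLRT}. They call a Banach lattice $X$ {\em LWCG} (resp.\ {\em IWCG}) if $X$ is the closed sublattice (resp.\ closed ideal) generated by a weakly compact set. Diestel asked whether LWCG implies WCG.

The answer is positive for order continuous lattices \cite[Theorem~3.1]{AGLRT}. It is negative in general: Avil\'es, Rodr\'iguez and Tradacete~\cite{ART} proved that the free Banach lattice over a nonseparable Hilbert space is not WCG. Further results on free lattices can be found in \cite{ATV,OTTT}. That counterexample does not deal with the special cases raised in~\cite{AGLRT}, namely whether an LWCG lattice can have a sublattice isomorphic to~$\ell_\infty$, and whether Diestel's question has a positive answer for Dedekind $\sigma$-complete or for Asplund lattices. Moreover, it depends on the choice of an embedding, since a Hilbert space is itself a WCG Banach lattice.

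To remove the dependence on the embedding, consider the following properties of a WCG Banach space~$E$:
\begin{enumerate}
\item[(L)] $E$ is isomorphic to a Banach lattice;
\item[(CW)] $E$ is isomorphic to a complemented subspace of a WCG Banach lattice;
\item[(C)] $E$ is isomorphic to a complemented subspace of a Banach lattice.
\end{enumerate}
Then
$$
	{\rm (L)}\ \Rightarrow\ {\rm (CW)}\ \Rightarrow\ {\rm (C)}.
$$
In (C) the lattice can be replaced by the sublattice generated by~$E$, which is LWCG. So the implication (C)$\Rightarrow$(CW) is the isomorphic form of Diestel's question. Permanence results of this kind hold for separability and for reflexivity, see \cite{FJT} and \cite[Section~5]{HT}. The implication (CW)$\Rightarrow$(L) is the WCG case of the complemented subspace problem for Banach lattices. Our main results say that both implications fail, even for projections of norm one.

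The general complemented subspace problem was solved in the negative by de Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete~\cite{HMST}, using a space of Plebanek and Salguero-Alarc\'on~\cite{PS}. That space is not WCG, and the separable case was left open there. We also recall a recent announcement by A.~Acuaviva, which we have not been able to consult, of separable counterexamples given by projections of norm less than $1+\varepsilon$ and detected by their local structure. Accordingly, what we claim as new in the separable case is the norm one projection and the method, which is not local.

Here is a description of the contents.

Section~\ref{s:V} shows that a Banach lattice is complemented in an LWCG lattice if and only if it is generated by a $(V^*)$-set (Theorem~\ref{t:V}). This applies to $\ell_\infty$ and to every $C(K)$.

Section~\ref{s:function} settles the Dedekind complete case. For $1<p<2$, the space $L_{p,\infty}$ over $\{-1,1\}^\kappa$ is LWCG exactly when $\kappa^\omega=\kappa$. For all other infinite $\kappa$, Diestel's question has a positive answer for Banach function spaces over $\{-1,1\}^\kappa$ (Theorem~\ref{t:function}).

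In Section~\ref{s:WCG} we prove that (C) does not imply (CW) (Theorem~\ref{t:WCG}). The same construction settles the Asplund case.

In Section~\ref{s:separable} we use the Borsuk--Ulam theorem to obtain a $1$-complemented subspace of a separable Banach lattice which fails (L) (Theorem~\ref{t:separable}). Section~\ref{s:remarks} contains some remarks on both examples.

Scalars are real, and our terminology follows \cite{AB,LT,MN}. We write $\sol(W)$ for the solid hull of~$W$ and $K_G$ for Grothendieck's constant. For a set~$I$, the usual product probability on $\{-1,1\}^I$ is denoted by $\mu_I$, and the coordinate functions by $r_i$ ($i\in I$). Throughout, $T$ is the tree of finite sequences of natural numbers and $\Gamma=\N^\N$ is its set of branches. We write $|t|$ for the length of $t\in T$, $\gamma|n$ for the initial segment of length~$n$ of $\gamma\in\Gamma$, and $t\prec\gamma$ if $t$ is an initial segment of~$\gamma$.

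Three standard facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] Suppose that $\|\sum_{i\in A}x_i\|\leq C|A|^\theta$ for all finite $A\subset I$, where $\theta<1$. Then $(x_{i_n})$ is weakly null whenever the $i_n$ are distinct, so $\{x_i:i\in I\}\cup\{0\}$ is weakly compact.
\item[(F2)] If $\psi$ is a positive functional on a Banach lattice~$X$, there is a lattice homomorphism $j_\psi$ from $X$ into an $L_1$-space with $\|j_\psi x\|=\psi(|x|)$.
\item[(F3)] If $u\in X_+$, the ideal $\bigcup_n[-nu,nu]$ can be identified, as a vector lattice, with a space $C(K)$ in such a way that $u$ becomes the constant function~$1$.
\end{enumerate}

\section{Generation by $(V^*)$-sets}\label{s:V}

A bounded subset $W$ of a Banach space $E$ is a {\em $(V^*)$-set} if $R(W)$ is relatively compact for every operator $R:E\to\ell_1$ (see \cite{Pel,Bom}). Such sets are preserved by operators. Weakly precompact sets are $(V^*)$-sets by the Schur property, and every $(V^*)$-set of an $L_1$-space is relatively weakly compact~\cite{Pel}. We say that $E$ is {\em $(V^*)$-generated} if it is the closed linear span of a $(V^*)$-set.

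\begin{theorem}\label{t:V}
For a Banach lattice $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is $(V^*)$-generated;
\item[(ii)] $X$ is lattice isometric to a sublattice of an LWCG Banach lattice, onto which there is a positive contractive projection;
\item[(iii)] there is an operator with dense range from an IWCG Banach lattice to~$X$.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma, which is essentially known (cf.\ \cite{Bom} and \cite[Section~2.5]{MN}).

\begin{lemma}\label{l:V}
For a bounded subset $W$ of a Banach lattice $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $W$ is a $(V^*)$-set;
\item[(b)] every disjoint sequence in $\sol(W)$ is weakly null;
\item[(c)] $\sol(W)$ is a $(V^*)$-set.
\end{enumerate}
In this case, given $\psi\in X^*_+$ and $\varepsilon>0$, there is $u\in X_+$ such that $\psi((|w|-u)^+)<\varepsilon$ for all $w\in\sol(W)$.
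\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). For $\psi\in X^*_+$, the set $j_\psi(W)$ is relatively weakly compact in an $L_1$-space. Hence disjoint sequences in its solid hull are norm null, and so $\psi(|x_n|)\to0$ for every disjoint sequence $(x_n)$ in $\sol(W)$.

(b)$\Rightarrow$(c). Let $R:X\to\ell_1$ be an operator and let $\varepsilon>0$. By the Schur property, $R$ sends disjoint sequences of the bounded solid set $\sol(W)$ to norm null sequences. By \cite[Theorem~4.36]{AB}, this implies that there is $u\in X_+$ with $\|R((|w|-u)^+)\|<\varepsilon$ for all $w\in\sol(W)$. Thus $R(\sol(W)_+)\subset R[0,u]+\varepsilon B_{\ell_1}$. The set $R[0,u]$ is relatively compact by (F3), because operators from $C(K)$ to $\ell_1$ are compact. Therefore $R(\sol(W))$ is totally bounded.

The implication (c)$\Rightarrow$(a) is trivial. The last assertion follows from the same theorem of~\cite{AB}, applied to $\psi$ instead of~$R$.
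\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:V}]
(i)$\Rightarrow$(ii). By Lemma~\ref{l:V}, $X$ is the closed linear span of a solid $(V^*)$-set $W$. Put $I:=W\cap X_+$. Consider the vector lattice of all functions $F:\{-1,1\}^I\to X$ depending on finitely many coordinates, and let $Y_0$ be its completion under the lattice norm
$$
	\|F\|:=\Big\|\int|F|\,d\mu_I\Big\|_X.
$$
The constant functions form a lattice isometric copy of~$X$, and $F\mapsto\int F\,d\mu_I$ extends to a positive contractive projection onto it.

We claim that $K:=\{r_w w:w\in I\}\cup\{0\}$ is weakly compact in~$Y_0$. Take distinct $w_n\in I$, a positive $\psi\in Y_0^*$ and $\varepsilon>0$. Choose $u\in X_+$ as in Lemma~\ref{l:V} for the restriction of $\psi$ to~$X$, and set $v_n:=w_n\wedge u$. Computing pointwise by means of (F3), for finite $A\subset\N$ we get
$$
	\int\Big|\sum_{n\in A}r_{w_n}v_n\Big|\,d\mu_I\leq|A|^{1/2}u.
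$$
So $(r_{w_n}v_n)$ is weakly null by (F1). Also,
$$
	|\psi(r_{w_n}w_n-r_{w_n}v_n)|\leq\psi((w_n-u)^+)<\varepsilon.
$$
Hence $\psi(r_{w_n}w_n)\to0$, which proves the claim. The closed sublattice generated by $K$ is LWCG, and it contains $X$ since $|r_ww|=w$.

(ii)$\Rightarrow$(iii) is clear. For (iii)$\Rightarrow$(i), note that an IWCG lattice is the closed linear span of the solid hull of a weakly compact set, and this hull is a $(V^*)$-set by Lemma~\ref{l:V}.
\end{proof}

\begin{corollary}
A Banach space is isomorphic to a complemented subspace of an LWCG Banach lattice if and only if it is $(V^*)$-generated and isomorphic to a complemented subspace of some Banach lattice.
\end{corollary}

\begin{proof}
LWCG lattices are $(V^*)$-generated, hence so are their complemented subspaces. Conversely, the closed ideal generated by a $(V^*)$-generated subspace of a Banach lattice is $(V^*)$-generated by Lemma~\ref{l:V}, and Theorem~\ref{t:V} applies to it.
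\end{proof}

\begin{corollary}
Every Banach lattice with order continuous dual, such as $\ell_\infty$ or any $C(K)$, satisfies condition (ii) of Theorem~\ref{t:V}. Consequently, every Banach space embeds isometrically into an LWCG Banach lattice.
\end{corollary}

\begin{proof}
If $X^*$ is order continuous, then bounded disjoint sequences in $X$ are weakly null \cite[Theorem~2.4.14]{MN}, so $B_X$ is a $(V^*)$-set.
\end{proof}

\section{Banach function spaces}\label{s:function}

Banach function spaces are understood as in \cite[Chapter~1]{BS}. Over a probability measure, such a space is Dedekind complete, embeds continuously into~$L_1$, and is normed by its associate space. An example is $L_{p,\infty}$ for $1<p<\infty$, under a norm equivalent to $\|f\|_{p,\infty}=\sup_{s>0}s\,\mu(|f|>s)^{1/p}$. Over $[0,1]$ this space is not even IWCG \cite[Example~2.9]{AGLRT}. The situation changes over larger measure spaces.

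\begin{theorem}\label{t:function}
Let $\kappa$ be an infinite cardinal and let $1<p<2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa^\omega=\kappa$;
\item[(ii)] $L_{p,\infty}(\mu_\kappa)$ is LWCG;
\item[(iii)] some Banach function space over $\mu_\kappa$ is LWCG but not WCG.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mu=\mu_\kappa$. We choose representatives of measurable functions which depend on countably many coordinates.

(i)$\Rightarrow$(ii). By (i), the set of all $f\geq0$ with $\|f\|_{p,\infty}\leq1$ can be listed as $\{f_\alpha:\alpha<\kappa\}$. Since $\kappa$ is uncountable, we can recursively pick distinct coordinates $i(\alpha)<\kappa$ such that no $f_\beta$ with $\beta\leq\alpha$ depends on $i(\alpha)$. Put $d_\alpha:=f_\alpha r_{i(\alpha)}$. For fixed $s>0$, the functions $d_\alpha\chi_{\{f_\alpha\leq s\}}$ are orthogonal in $L_2(\mu)$, and their squared norms are at most $\int_0^s2y^{1-p}\,dy=\frac{2}{2-p}s^{2-p}$. For finite $A\subset\kappa$, Chebyshev's inequality gives
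$$
	\mu\Big(\Big|\sum_{\alpha\in A}d_\alpha\Big|>s\Big)
	\leq\sum_{\alpha\in A}\mu(f_\alpha>s)+\frac{2}{2-p}|A|s^{-p}
	\leq\frac{4-p}{2-p}|A|s^{-p}.
$$
So (F1) applies with $\theta=1/p$, and $\{d_\alpha:\alpha<\kappa\}\cup\{0\}$ is weakly compact. This set generates the whole lattice because $|d_\alpha|=f_\alpha$.

(ii)$\Rightarrow$(iii). If the sets $A_n$ are disjoint and $\mu(A_n)=2^{-n}$, then $(a_n)\mapsto\sum_na_n2^{n/p}\chi_{A_n}$ is a lattice embedding of $\ell_\infty$ into $L_{p,\infty}(\mu)$. Hence this space is not WCG.

(iii)$\Rightarrow$(i). Let $X$ be such a space. The finite products of the functions $r_\alpha$ give $\kappa$ functionals which separate the points of~$X$. Every LWCG lattice satisfies $\dens(X)=\dens(X^*,w^*)$ \cite[Theorem~2.7]{AGLRT}, so $\dens(X)\leq\kappa$. In particular $\kappa$ is uncountable.

By \cite[Theorem~3.1]{AGLRT}, $X$ is not order continuous. Thus there is an order bounded disjoint sequence $(e_n)$ in $X_+$ with $\|e_n\|>1$. Choose $g_n\geq0$ in the unit ball of the associate space with $\int e_ng_n\,d\mu>1$. Let $D\subset\kappa$ be a countable set of coordinates determining all $e_n$ and $g_n$. For $a\in(\kappa\setminus D)^\N$, the pointwise sum $h_a:=\sum_ne_nr_{a(n)}$ belongs to~$X$. If $a(n)\neq b(n)$, then by independence
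$$
	\|h_a-h_b\|\geq\int e_ng_n|r_{a(n)}-r_{b(n)}|\,d\mu=\int e_ng_n\,d\mu>1.
$$
Therefore $\kappa^\omega\leq\dens(X)\leq\kappa$.
\end{proof}

\begin{corollary}
Let $1<p<2$. Then $L_{p,\infty}(\mu_{\mathfrak c})$ is a Dedekind complete LWCG Banach lattice with a sublattice isomorphic to~$\ell_\infty$. The space $L_{p,\infty}(\mu_{\omega_1})$ is LWCG if and only if the Continuum Hypothesis holds.
\end{corollary}

\section{The isomorphic form of Diestel's question}\label{s:WCG}

A Banach space is {\em weakly Lindel\"of determined} (WLD) if its dual ball is Corson compact in the weak$^*$ topology. All subspaces of WCG spaces are WLD.

\begin{theorem}\label{t:WCG}
There exist an Asplund LWCG Banach lattice $Z$ and a $1$-complemented WCG subspace $E\subset Z$ such that $E$ is not isomorphic to a complemented subspace of any WLD Banach lattice. In particular, $E$ satisfies (C) but not (CW), and $Z$ is not WCG.
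\end{theorem}

The lattice $Z$ is a vector-valued relative of the spaces of Johnson and Lindenstrauss~\cite{JL}. In this section $\mu:=\mu_\Gamma$, so there is one Rademacher function $r_\gamma$ for each branch $\gamma$ of~$T$. Put $p_n:=(n+2)/(n+1)$ for $n\geq0$, and
$$
	Z_\infty:=\Big(\bigoplus_{t\in T}L_{p_{|t|}}(\mu)\Big)_{\ell_\infty},
	\qquad
	Z_0:=\Big(\bigoplus_{t\in T}L_{p_{|t|}}(\mu)\Big)_{c_0}.
$$
For $\gamma\in\Gamma$ define $x_\gamma\in Z_\infty$ by $x_\gamma(t):=r_\gamma$ if $t\prec\gamma$, and $x_\gamma(t):=0$ otherwise. Let $Z$ be the closed linear span of $Z_0$ and all the vectors $x_\gamma$ and $|x_\gamma|$.

For $t\in T$ and $f\in L_1(\mu)$, let $g$ be the conditional expectation of $f$ with respect to $\{r_\gamma:t\prec\gamma\}$, and set
$$
	(P_tf)(\omega):=\tfrac12\big(g(\omega)-g(-\omega)\big).
$$
Then $P_t$ is a contractive projection on every $L_p(\mu)$. We have $P_t1=0$, $P_tr_\gamma=r_\gamma$ if $t\prec\gamma$, and $P_sP_t=P_t$ if $s$ is an initial segment of~$t$. The formula $(Pz)(t):=P_t(z(t))$ defines a contractive projection on $Z_\infty$ with $P(Z_0)\subset Z_0$, $Px_\gamma=x_\gamma$ and $P|x_\gamma|=0$. So $P$ leaves $Z$ invariant, and we define
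$$
	E:=P(Z)=\overline{{\rm span}}\big(P(Z_0)\cup\{x_\gamma:\gamma\in\Gamma\}\big).
$$

We prepare the proof of Theorem~\ref{t:WCG} with two lemmas.

\begin{lemma}\label{l:Z}
The space $Z$ is an Asplund LWCG Banach lattice, and $E$ is WCG.
\end{lemma}

\begin{proof}
Consider the vectors which agree, outside a finite subset of~$T$, with a finite sum $\sum_\gamma(a_\gamma x_\gamma^++b_\gamma x_\gamma^-)$. They form a dense subspace of~$Z$. Since two different branches have finite intersection, this subspace is closed under taking moduli. Hence $Z$ is a sublattice of~$Z_\infty$. The distance from such a vector to $Z_0$ is $\max_\gamma\frac12(|a_\gamma|+|b_\gamma|)$, so $Z/Z_0$ is isomorphic to $c_0(\Gamma)$. As $Z_0$ is a $c_0$-sum of reflexive spaces and being Asplund is a three-space property (see \cite{CG}), $Z$ is Asplund.

Both $Z_0$ and $P(Z_0)$ are WCG, because $T$ is countable. Since $p_n\leq2$, we have $\|\sum_{\gamma\in A}x_\gamma\|\leq|A|^{1/2}$ for finite $A\subset\Gamma$. Thus $\{x_\gamma:\gamma\in\Gamma\}\cup\{0\}$ is weakly compact by (F1). It follows that $E$ is WCG and $Z$ is LWCG.
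\end{proof}

Rademacher functions are weakly null although they all have the same modulus, a phenomenon which also underlies the example of~\cite{ART}. The second lemma says that some overlap of the moduli survives in every order bounded lifting to a Banach lattice. It uses the Grothendieck--Pietsch theorem: for every operator $R:C(K)\to L_1(\mu)$ there is a regular probability $\nu$ on $K$ such that $\|Rf\|\leq K_G\|R\|\|f\|_{L_2(\nu)}$ for all~$f$ (see \cite[Chapters~2 and~3]{DJT}).

\begin{lemma}\label{l:overlap}
Let $M>0$, $c:=\frac12(1+K_G^2M^2)^{-2}$, and let $N\geq1/c$ be an integer. Let $X$ be a Banach lattice, $R:X\to L_1(\mu)$ an operator and $y_1,\dots,y_N\in X$. Suppose that $Ry_k=r_{\gamma_k}$ for some $\gamma_k\in\Gamma$, and that
$$
	\|R\|\,\Big\|\bigvee_{k=1}^N|y_k|\Big\|\leq M.
$$
Then there exist $k<l$ such that $|R^*r_{\gamma_k}|(|y_l|)\geq c$.
\end{lemma}

\begin{proof}
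Apply (F3) to $u:=\bigvee_k|y_k|$. The $y_k$ become elements of the unit ball of $C(K)$, and $R$ has norm at most $M$ on $C(K)$. Take $\nu$ as above. On $C(K)$, the functional $R^*r_{\gamma_k}$ is given by a measure $h_k\,d\nu$ with $\|h_k\|_{L_2(\nu)}\leq K_GM$. Since $C(K)$ is an ideal of~$X$, the Riesz--Kantorovich formula gives
$$
	|R^*r_{\gamma_k}|(|y_l|)=\int|h_k||y_l|\,d\nu\geq\int a_ka_l\,d\nu,
	\qquad\text{where }a_k:=|h_k|\wedge|y_k|.
$$
We have $0\leq a_k\leq1$ and
$$
	1=\int h_ky_k\,d\nu\leq\int a_k\,(|h_k|\vee|y_k|)\,d\nu
	\leq\Big(\int a_k\,d\nu\Big)^{1/2}(1+K_G^2M^2)^{1/2}.
$$
So $\int a_k\,d\nu\geq\sqrt{2c}$. Consequently,
$$
	\sum_{k\neq l}\int a_ka_l\,d\nu\geq\Big(\sum_k\int a_k\,d\nu\Big)^2-N\geq2cN^2-N\geq cN^2,
$$
and $\int a_ka_l\,d\nu\geq c$ for some $k<l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:WCG}]
Let $X$ be a Banach lattice, and let $J:E\to X$ and $Q:X\to E$ be operators with $QJ={\rm id}_E$ and $\|J\|=1$. By Lemma~\ref{l:Z}, it remains to show that $X$ is not WLD. Fix $c$ and $N$ as in Lemma~\ref{l:overlap} for $M:=2\|Q\|$.

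For $m\leq n$, let $x_\gamma^{m,n}$ and $x_\gamma^m$ be the restrictions of $x_\gamma$ to $\{t:m\leq|t|\leq n\}$ and to $\{t:m\leq|t|\}$, extended by zero. These are norm one vectors of~$E$. We shall use the following observation.
\begin{enumerate}
\item[($*$)] If $(z_k)$ is a bounded sequence in $E$ with pairwise disjoint supports in~$T$, then $\psi(|Jz_k|)\to0$ for every $\psi\in X^*_+$.
\end{enumerate}
Indeed, $\sum z_k$ is weakly unconditionally Cauchy. Since $L_1$-spaces do not contain~$c_0$, the series $\sum j_\psi Jz_k$ converges in norm.

\smallskip
{\em Step 1. For each $t\in T$ with $n:=|t|\geq N$ there is a finite set $\Phi_t$ of positive functionals of norm at most $\|Q\|$ with the following property: whenever $t\prec\gamma$, some $\psi\in\Phi_t$ satisfies}
$$
	\psi(|Jx_\gamma^{m,n}|)\geq c\quad\text{for all }N\leq m\leq n.
$$

Define $R:X\to L_1(\mu)$ by $Rx:=(Qx)(t)$. Then $\|R\|\leq\|Q\|$, and $RJx_\gamma^{m,n}=r_\gamma$ if $t\prec\gamma$. Suppose that no finite set of functionals of the form $|R^*r_\gamma|$ has the required property. Then we can choose branches $\gamma_1,\gamma_2,\dots$ through $t$ such that for all $k<l$ there is $m\in\{N,\dots,n\}$ with
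\begin{equation}\label{e:small}
	|R^*r_{\gamma_k}|(|Jx_{\gamma_l}^{m,n}|)<c.
\end{equation}
These branches are distinct, since the left-hand side is at least $1$ when $\gamma_k=\gamma_l$. By Ramsey's theorem we may assume that one value of $m$ works for all $k<l$.

For $f\in L_{p_m}(\mu)$, let $Sf$ take the value $P_tf$ at the initial segments of $t$ of lengths $m,\dots,n$, and the value $0$ elsewhere. Since $P_sP_t=P_t$ for these segments~$s$ and the exponents $p_n$ decrease, $S$ is a contraction from $L_{p_m}(\mu)$ into~$E$. Moreover, $Sr_{\gamma_k}=x_{\gamma_k}^{m,n}$. Let $\mathcal A$ be the partition of $\{-1,1\}^\Gamma$ determined by $r_{\gamma_1},\dots,r_{\gamma_N}$. It consists of $2^N$ sets of measure~$2^{-N}$, so
$$
	\Big\|\bigvee_{k=1}^N|Jx_{\gamma_k}^{m,n}|\Big\|
	\leq\Big\|\sum_{A\in\mathcal A}|JS\chi_A|\Big\|
	\leq2^{N}2^{-N/p_m}=2^{N/(m+2)}\leq2.
$$
Now Lemma~\ref{l:overlap} contradicts~\eqref{e:small}.

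\smallskip
The set $\Phi:=\bigcup_t\Phi_t$ is bounded and countable. Consider the seminorm
$$
	\rho(x):=\sup_{\psi\in\Phi}|\psi(x)|\qquad(x\in X).
$$

{\em Step 2. For uncountably many $\gamma\in\Gamma$ there is $\psi_\gamma\in X^*_+$ such that $|\psi_\gamma(x)|\leq\rho(x)$ for all $x\in X$ and}
\begin{equation}\label{e:tails}
	\psi_\gamma(|Jx_\gamma^m|)\geq c/2\quad\text{for all }m\geq N.
\end{equation}

Let $|t|=n\geq N$. Call an immediate successor $s$ of $t$ {\em good} if $\psi(|Jx_\gamma^{n+1}|)\leq c/2$ for all $\psi\in\Phi_t$ and all branches $\gamma$ through~$s$. By ($*$), all but finitely many immediate successors of $t$ are good. Hence there are uncountably many $\gamma$ such that $\gamma|(n+1)$ is good for every $n\geq N$.

Fix such a~$\gamma$. Since $x_\gamma^m=x_\gamma^{m,n}+x_\gamma^{n+1}$, Step~1 provides $\psi_n\in\Phi_{\gamma|n}$ with $\psi_n(|Jx_\gamma^m|)\geq c/2$ for $N\leq m\leq n$. Any weak$^*$ cluster point of $(\psi_n)$ can serve as~$\psi_\gamma$.

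\smallskip
{\em Step 3. The space $(X,\rho)$ is not separable.}

Otherwise, $X$ has a countable partition into pieces of $\rho$-diameter at most~$c/4$. For $m\geq N$, say that $\gamma,\delta\in\Gamma$ are $m$-equivalent if $\gamma|m=\delta|m$ and the vectors $|Jx_\gamma^m|$, $|Jx_\delta^m|$ lie in the same piece. For each $m$ there are countably many classes, so only countably many branches are alone in their class for some~$m$. Take $\gamma$ as in Step~2 outside this countable set. For every $m\geq N$, choose $\delta_m\neq\gamma$ which is $m$-equivalent to~$\gamma$. Then \eqref{e:tails} yields
$$
	\psi_\gamma(|Jx_{\delta_m}^m|)\geq c/4\quad\text{for all }m\geq N.
$$
Choose $N\leq m_1<m_2<\cdots$ with $\delta_{m_k}|m_{k+1}\neq\gamma|m_{k+1}$. Every node in the support of $x_{\delta_{m_l}}^{m_l}$ extends $\gamma|m_l$, while for $k<l$ no initial segment of $\delta_{m_k}$ does. So the vectors $x_{\delta_{m_k}}^{m_k}$ have pairwise disjoint supports, and we have contradicted~($*$).

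\smallskip
Let $L$ be the weak$^*$ closure of~$\Phi$. Then $L$ is a separable compact space, and $C(L)$ is not separable by Step~3. Since separable Corson compacta are metrizable, $X$ is not WLD.
\end{proof}

\section{Separable Banach lattices}\label{s:separable}

The odd continuous functions on a sphere form a $1$-complemented subspace of a $C(K)$ space. By a theorem of Benyamini~\cite{Ben}, this subspace is again isomorphic to a space of continuous functions. We now assemble vector-valued odd functions in such a way that no lattice structure exists.

\begin{theorem}\label{t:separable}
There exist a separable Banach lattice $X$ and a lattice isometry $U:X\to X$ with $U^2={\rm id}_X$ such that
$$
	X_\odd:=\{f\in X:Uf=-f\}
$$
is not isomorphic to any Banach lattice. This subspace is the range of the contractive projection $\frac12({\rm id}_X-U)$, so it satisfies (CW) but not (L).
\end{theorem}

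We use finite-dimensional $\ell_q$ blocks with different exponents and rapidly growing dimensions, a device going back to Figiel~\cite{Fig}. Enumerate $T$ without repetitions as $(t_j)_{j\geq1}$. Put $q_j:=2-1/(j+1)$, and choose positive integers $N_j$ recursively so that
\begin{equation}\label{e:N}
	(1+N_1+\dots+N_{j-1})\,N_j^{1/q_{j+1}}\leq2^{-j}N_j^{1/q_j}.
\end{equation}
Let $S_j$ be the Euclidean unit sphere of $\R^{N_j^2+1}$, and fix a dense sequence $(s_{j,i})_{i\in\N}$ in~$S_j$. A branch $\gamma$ through $t_j$ selects a point of this sphere: we put $s_j(\gamma):=s_{j,i}$, where $i$ is the entry of $\gamma$ which follows~$t_j$.

Let $X$ be the completion of the space of finitely supported sequences $f=(f_j)$, with $f_j\in C(S_j,\ell_{q_j}^{N_j})$, under the norm
$$
	\|f\|:=\sup_{\gamma\in\Gamma}\Big(\sum_{j:\,t_j\prec\gamma}\ \max_{\pm}\|f_j(\pm s_j(\gamma))\|_{q_j}^2\Big)^{1/2}.
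$$
With the pointwise order, $X$ is a separable Banach lattice. Its elements are again sequences $(f_j)$, with norm given by the same formula. We call $f_j$ the {\em $j$-th block} of~$f$. On a single block the norm is the supremum norm. The isometry $U$ is defined by $(Uf)_j(s):=f_j(-s)$, so $X_\odd$ consists of the elements whose blocks are odd functions.

For a finite family $(x_i)$ in a Banach lattice we write
$$
	\|(x_i)\|_\sigma:=\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|.
$$
If $(\varphi_i)$ is a family of functionals and $A$ is any operator between Banach lattices, then
\begin{equation}\label{e:CS}
	\sum_i\varphi_i(x_i)\leq\|(\varphi_i)\|_\sigma\|(x_i)\|_\sigma
\end{equation}
and
\begin{equation}\label{e:Krivine}
	\|(Ax_i)\|_\sigma\leq K_G\|A\|\,\|(x_i)\|_\sigma,
\end{equation}
see \cite[Proposition~1.d.2 and Theorem~1.f.14]{LT}. The second inequality is Krivine's form of Grothendieck's theorem, a standard tool for complemented subspaces of lattices.

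\begin{lemma}\label{l:blocks}
If $w_1,\dots,w_{N_j}\in B_X$ have zero $j$-th block, then $\|(w_n)\|_\sigma\leq2^{-j}N_j^{1/q_j}$.
\end{lemma}

\begin{proof}
Put $q:=q_{j+1}$ and $g:=(\sum_n|w_n|^q)^{1/q}$. Since $q<2$, we have $\|(w_n)\|_\sigma\leq\|g\|$. On the blocks $i>j$, all the exponents occurring in the norm (namely $q_i$, $2$ and $\infty$) are at least~$q$. By Minkowski's inequality, the part of $g$ on these blocks has norm at most $(\sum_n\|w_n\|^q)^{1/q}\leq N_j^{1/q}$. For $i<j$, each of the $N_i$ scalar coordinates of $g_i$ is bounded by $N_j^{1/q}$, so this block has norm at most $N_iN_j^{1/q}$. Add these estimates and apply~\eqref{e:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:separable}]
Suppose that $X_\odd$ is isomorphic to a Banach lattice~$Y$. Then there are operators $A:X\to Y$ and $B:Y\to X$ such that $AB={\rm id}_Y$, $BA=\frac12({\rm id}_X-U)$ and $B(Y)=X_\odd$. We transfer the moduli of $Y$ and $Y^*$ by setting
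$$
	\widehat x:=B|Ax|\quad(x\in X),\qquad
	\widehat\varphi:=A^*|B^*\varphi|\quad(\varphi\in X^*).
$$
The map $x\mapsto\widehat x$ is continuous and even, and it takes values in $X_\odd$. For $x\in X_\odd$,
\begin{equation}\label{e:pairing}
	\widehat\varphi(\widehat x)=|B^*\varphi|(|Ax|)\geq\varphi(BAx)=\varphi(x).
\end{equation}
Put $C:=K_G^2\|A\|\|B\|$. Taking moduli does not change $\|\cdot\|_\sigma$, so \eqref{e:Krivine} gives, for all finite families,
\begin{equation}\label{e:hat}
	\|(\widehat x_i)\|_\sigma\leq C\|(x_i)\|_\sigma,\qquad
	\|(\widehat\varphi_i)\|_\sigma\leq C\|(\varphi_i)\|_\sigma.
\end{equation}

\smallskip
{\em Step 1. Choice of a branch.} For $s\in S_j$ and $1\leq n\leq N_j$, let $x_{j,n}^s\in X_\odd$ be the element whose only nonzero block is the $j$-th one, equal to
$$
	N_j^{-1/q_j}\langle\,\cdot\,,s\rangle\,e_n.
$$
Here $(e_n)$ is the unit vector basis of $\ell_{q_j}^{N_j}$. Note that
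\begin{equation}\label{e:x}
	\|x_{j,n}^s\|=N_j^{-1/q_j},\qquad\|(x_{j,n}^s)_n\|_\sigma=1.
\end{equation}
Let $\Theta_{j,n}(s)\in\R^{N_j}$ be the value at $s$ of the $j$-th block of $\widehat{x_{j,n}^s}$. This depends continuously on~$s$. Replacing $s$ by $-s$ does not change $\widehat{x_{j,n}^s}$, whose blocks are odd functions. Hence $\Theta_{j,n}(-s)=-\Theta_{j,n}(s)$. By the Borsuk--Ulam theorem, the map
$$
	(\Theta_{j,1},\dots,\Theta_{j,N_j}):S_j\to\R^{N_j^2}
$$
has a zero. So there is $i(j)\in\N$ such that the point $s_j:=s_{j,i(j)}$ satisfies
\begin{equation}\label{e:zero}
	\sum_n\|\Theta_{j,n}(s_j)\|_{q_j}\leq2^{-j}.
\end{equation}
Let $\gamma$ be the branch obtained by starting at the root and continuing with the entry $i(j)$ whenever the node $t_j$ is reached. Then $s_j(\gamma)=s_j$ if $t_j\prec\gamma$.

Fix $m\in\N$ and a set $D$ of $m$ indices $j$ with $t_j\prec\gamma$. For $j\in D$ and $n\leq N_j$, put $x_{j,n}:=x_{j,n}^{s_j}$ and define $\varphi_{j,n}\in X^*_+$ by
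$$
	\varphi_{j,n}(f):=N_j^{1/q_j-1}\langle f_j(s_j),e_n\rangle.
$$
Then $\varphi_{j,n}(x_{j,n})=1/N_j$, and \eqref{e:pairing} gives
\begin{equation}\label{e:lower}
	m\leq\sum_{j\in D}\sum_n\widehat\varphi_{j,n}(\widehat x_{j,n}).
\end{equation}
By H\"older's inequality, $|\sum_n\varphi_{j,n}(f)|\leq\|f_j(s_j)\|_{q_j}$. Also, $\sum_{j\in D}\|f_j(s_j)\|_{q_j}\leq\sqrt m\,\|f\|$, because the branch $\gamma$ selects all these points. For positive functionals we have $(\sum\varphi_i^2)^{1/2}\leq\sum\varphi_i$. Thus \eqref{e:hat} yields
\begin{equation}\label{e:phi}
	\|(\widehat\varphi_{j,n})_n\|_\sigma\leq C\quad(j\in D),\qquad
	\|(\widehat\varphi_{j,n})_{j,n}\|_\sigma\leq C\sqrt m.
\end{equation}
Write $\widehat x_{j,n}=v_{j,n}+w_{j,n}$, where $v_{j,n}$ is supported on the $j$-th block and $w_{j,n}$ has zero $j$-th block. We estimate the two contributions to \eqref{e:lower} separately.

\smallskip
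{\em Step 2. The vectors $w_{j,n}$.} By \eqref{e:hat} and \eqref{e:x} we have $\|w_{j,n}\|\leq CN_j^{-1/q_j}$. Lemma~\ref{l:blocks} then gives $\|(w_{j,n})_n\|_\sigma\leq C2^{-j}$. Applying \eqref{e:CS} and \eqref{e:phi} for each~$j$, we obtain
\begin{equation}\label{e:w}
	\sum_{j\in D}\sum_n\widehat\varphi_{j,n}(w_{j,n})\leq\sum_{j\in D}C^22^{-j}\leq C^2.
\end{equation}

{\em Step 3. The vectors $v_{j,n}$.} Let $g:=(\sum_{j\in D}\sum_n|v_{j,n}|^2)^{1/2}$. Its blocks vanish outside~$D$. For $j\in D$, the block $g_j$ has supremum norm at most $C$, by \eqref{e:hat} and~\eqref{e:x}. Moreover, $g_j$ is even, so $\|g_j(\pm s_j)\|_{q_j}\leq2^{-j}$ by~\eqref{e:zero}.

Take any branch $\delta$, and consider those nodes $t_j$ with $j\in D$ which lie on~$\delta$. After each of them, except possibly the longest, $\delta$ and $\gamma$ continue with the same entry. Hence $s_j(\delta)=s_j$ for all but at most one of these~$j$. It follows that $\|g\|\leq C+1$. Applying \eqref{e:CS} and \eqref{e:phi} to the whole family, we obtain
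\begin{equation}\label{e:v}
	\sum_{j\in D}\sum_n\widehat\varphi_{j,n}(v_{j,n})\leq C(C+1)\sqrt m.
\end{equation}

Together, \eqref{e:lower}, \eqref{e:w} and \eqref{e:v} say that $m\leq C^2+C(C+1)\sqrt m$. This is false for large~$m$.
\end{proof}

\section{Further remarks}\label{s:remarks}

The space of Theorem~\ref{t:WCG} is Asplund, so it contains no copy of~$\ell_1$. On the other hand, known results force any such example to be nonseparable and to contain~$c_0$.

\begin{proposition}
Let $E$ be a WCG space satisfying (C). If $E$ is separable or contains no copy of~$c_0$, then $E$ satisfies (CW).
\end{proposition}

\begin{proof}
Let $E$ be complemented in a Banach lattice~$X$. If $E$ is separable, then so is the closed sublattice which it generates. If $E$ contains no copy of~$c_0$, then $X$ can be taken order continuous by \cite{FJT} (see \cite[Proposition~1.c.6]{LT}). The closed sublattice generated by $E$ is then order continuous and LWCG, hence WCG by \cite[Theorem~3.1]{AGLRT}.
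\end{proof}

Finally, the obstruction in Theorem~\ref{t:separable} disappears on passing to the dual.

\begin{proposition}
The dual of $X_\odd$ is isometric to a Banach lattice.
\end{proposition}

\begin{proof}
A functional on $X$ is given by a sequence of $\R^{N_j}$-valued measures on the spheres~$S_j$, and its norm depends only on the variations of their coordinates. Choose odd Borel functions $\varepsilon_j:S_j\to\{-1,1\}$. Multiplying the $j$-th measure by $\varepsilon_j$, for every~$j$, defines an isometry of $X^*$ which maps $\{\varphi:U^*\varphi=-\varphi\}$ onto $\{\varphi:U^*\varphi=\varphi\}$. The first space is isometric to the dual of $X_\odd$. The second is a closed sublattice of~$X^*$, since $U^*$ is a lattice isometry.
\end{proof}

\end{document}
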